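\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Beta}{\mathrm{B}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the recurrence and transience criteria\\ for stable-like Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable-like chain on $\R$ jumps from $x$ according to a density with tails $c(x)|y|^{-\alpha(x)-1}$. Sandri\'c showed that, under uniformity and drift conditions, such a chain is recurrent if $\liminf_{|x|\to\infty}\alpha(x)>1$ and transient if $\limsup_{|x|\to\infty}\alpha(x)<1$. We give short, self-contained proofs of both theorems, with the original drift conditions and constants. After the jump is rescaled by the current position, the first follows from one application of Fatou's lemma, and the second from the triangle inequality and dominated convergence. One hypothesis of the recurrence theorem is printed for compact sets, but the original proof uses it for bounded sets. We show by example that it has to be read in the second way.
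\end{abstract}

\section{Introduction}

Consider a random walk on $\R$ whose jumps have a symmetric stable law of index $\alpha\in(0,2)$. Its jump density decays like a multiple of $|y|^{-\alpha-1}$, and by the Chung--Fuchs criterion the walk is recurrent for $\alpha\ge1$ and transient for $\alpha<1$ (see \cite[Section 4.2]{durrett}). Sandri\'c \cite{S1} asked what remains of this dichotomy when the index varies with the position of the walker, so that characteristic functions are no longer available.

His model is built from functions $\alpha:\R\to(0,2)$ and $c:\R\to(0,\infty)$ and probability densities $f_x$, $x\in\R$. With $\lambda$ denoting Lebesgue measure, the assumptions are as follows.
\begin{itemize}
\item[(C1)] For each $y$, the map $x\mapsto f_x(y)$ is Borel measurable.
\item[(C2)] For each $x$, the ratio $\rho_x(y):=f_x(y)|y|^{\alpha(x)+1}/c(x)$ tends to $1$ as $|y|\to\infty$.
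\item[(C3)] For some $k>0$, the convergence in (C2) is uniform over $|x|>k$.
\item[(C4)] $\inf_{x\in C}c(x)>0$ whenever $C\subseteq[-k,k]^c$ is compact.
\item[(C5)] For some $l>0$, we have $\inf_{|x|\le k}\int_Cf_x(y-x)\dd y>0$ whenever $C\subseteq[-l,l]^c$ is compact and $\lambda(C)>0$.
\end{itemize}
A \emph{stable-like chain} is a Markov chain $\{X_n\}_{n\ge0}$ with transition kernel
\[
p(x,\mathrm{d}y)=f_x(y-x)\dd y,
\]
where the densities satisfy (C1)--(C5).

Chains whose jump law depends only on the sign of the position go back to Kemperman \cite{kemperman} and Rogozin and Foss \cite{RF}; for later developments see \cite{MPeW} and \cite[Chapter 5]{MPoW}. The general model was treated in \cite{S1} by Lyapunov functions. There the drift is cut into several pieces, which are evaluated through series and hypergeometric identities and then passed through iterated limits. The sequel \cite{S3} improves the recurrence constant and extends the range of $\alpha$; it refers to \cite{S1} for the logarithmic test function and again works with hypergeometric functions. The continuous-time analogue is in \cite{S2}. Georgiou, Menshikov, Petritis and Wade \cite{GMPW} locate the critical drift when $\alpha\in(1,2)$ and $c$ are constant. Our purpose is to prove the two main theorems of \cite{S1} without evaluating the drift piece by piece and without the theory of petite sets.

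\begin{remark}\label{rem:C4}
The set $[-k,k]^c$ is open, so (C4) allows $c(x)$ to tend to $0$ as $|x|\downarrow k$. In the proof of \cite[Proposition 2.3]{S1}, on which the recurrence theorem there rests, (C4) is used in the form
\begin{itemize}
\item[(C4$^*$)] $\inf_{x\in C}c(x)>0$ whenever $C\subseteq[-k,k]^c$ is bounded.
\end{itemize}
The difference matters: with (C4) read literally, that theorem is false (Example \ref{ex}). We therefore prove recurrence under (C4$^*$), and also state what holds under (C4) alone. The transience theorem is proved exactly as printed.
\end{remark}

We use the notions of recurrence and transience from \cite{S1,MT}. Below, $p^n$ is the $n$-step kernel and $\PP_x$ is the law of the chain started at $x$.

\begin{definition}\label{def}
Let $\varphi$ be a probability measure on $\R$. The chain is \emph{$\varphi$-irreducible} if for each $x$ there is $n\ge1$ such that $p^n(x,B)>0$ whenever $\varphi(B)>0$. Such a chain is called
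\begin{itemize}
\item[(i)] \emph{recurrent} if $\sum_np^n(x,B)=\infty$ for all $x$ whenever $\varphi(B)>0$;
\item[(ii)] \emph{Harris recurrent} if $\PP_x(X_n\in B\text{ infinitely often})=1$ for all $x$ whenever $\varphi(B)>0$;
\item[(iii)] \emph{transient} if $\R$ is a countable union of Borel sets $B_j$ with $\sup_x\sum_np^n(x,B_j)<\infty$.
\end{itemize}
\end{definition}

The theorems involve the constants
\begin{align*}
R(s)&:=\sum_{i=1}^\infty\frac1{i(2i-s)}-\frac{\ln2}{s}-\frac1{2s}\Big(\Psi\Big(\frac{s+1}2\Big)-\Psi\Big(\frac s2\Big)\Big),&&1<s<2,\\
T(s,\beta)&:={}_2F_1(-s,\beta,1-s;1)+\beta\,\Beta(s+\beta,1-s)-s\,\Beta(s+\beta,1-\beta),&&0\le s<1,
\end{align*}
where $0<\beta<1$, and $\Psi$, ${}_2F_1$ and $\Beta$ are the digamma, Gauss hypergeometric and beta functions. We set $R(2):=\infty$. The next two statements carry the same numbers as in \cite{S1}.

\begin{theorem}\label{thm:rec}
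Suppose that a stable-like chain has $\alpha(x)\in(1,2)$ for all $x$, that $\alpha:=\liminf_{|x|\to\infty}\alpha(x)>1$, and that
\begin{equation}\label{eq:rec}
\limsup_{|x|\to\infty}\ \sgn(x)\frac{|x|^{\alpha(x)-1}}{c(x)}\,\EE_x[X_1-X_0]<R(\alpha).
\end{equation}
Then $\liminf_n|X_n|<\infty$ almost surely, from every starting point. Under \emph{(C4$^*$)} the chain is recurrent, and even Harris recurrent.
\end{theorem}

\begin{theorem}\label{thm:tr}
Suppose that a stable-like chain has $\alpha(x)\in(0,1)$ for all $x$ and that $\alpha:=\limsup_{|x|\to\infty}\alpha(x)<1$. Let $\beta\in(0,1-\alpha)$, and suppose that for some $a_0>0$ and all $a\ge a_0$,
\begin{equation}\label{eq:tr}
\liminf_{|x|\to\infty}\frac{\alpha(x)|x|^{\alpha(x)}}{c(x)}\int_{-a}^a\bigg(1-\Big(1+\sgn(x)\frac y{1+|x|}\Big)^{-\beta}\bigg)f_x(y)\dd y>-T(\alpha,\beta).
\end{equation}
Then the chain is transient.
\end{theorem}

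Nothing is assumed about the regularity of $\alpha(x)$ or the decay of $c(x)$ at infinity, and $\alpha(x)$ may approach $2$ in the first theorem and $0$ in the second.

The strategy is as follows. If the jump from $x$ is written as $y=xt$, its law becomes
\begin{equation}\label{eq:scale}
f_x(y)\dd y=\frac{c(x)}{|x|^{\alpha(x)}}\,\rho_x(xt)\,\frac{\mathrm{d}t}{|t|^{1+\alpha(x)}},
\end{equation}
and $\rho_x(xt)\to1$ as $|x|\to\infty$ for every $t\ne0$. For recurrence we take the test function $\ln(|x|\vee1)$ and subtract the mean jump. Then all the jumps with $t\ge-1$ contribute with the favourable sign. These include the small jumps, about which (C3) says nothing, so Fatou's lemma applies with no estimate on them. For transience we take $(1+|x|)^{-\beta}$, and the triangle inequality bounds its relative increment by a fixed function of the rescaled jump. Special functions appear only when we recognize $R$ and $T$ as elementary integrals.

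The test functions are essentially those of \cite{S1}, and the method descends from Lamperti \cite{lamperti}. Rescaling the jump by the position is a familiar step in Lyapunov computations with heavy tails (compare \cite{GMPW,MPeW}), and the inversion $u\mapsto1/u$ in Lemma \ref{lem:R} is a standard device for such integrals. The simplification comes from the two one-sided bounds just described, which let each drift be treated as a whole.

Section \ref{sec2} reduces both theorems to drift inequalities. These are verified in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} contains the example and an improvement of the constant $R$.

Throughout, $x\wedge y$ and $x\vee y$ are the minimum and the maximum, and $PV(x):=\int V(y)\,p(x,\mathrm{d}y)$. By (C3) we may fix $y_0\ge1$ such that
\begin{equation}\label{eq:y0}
\tfrac12\le\rho_x(y)\le2\qquad\text{for }|x|>k,\ |y|\ge y_0.
\end{equation}

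\section{Structural properties of the model}\label{sec2}

We need L\'evy's form of the Borel--Cantelli lemma \cite[Theorem 5.3.2]{durrett}. For a Markov chain it says that, almost surely, a Borel set $A$ is visited infinitely often if and only if $\sum_np(X_n,A)=\infty$. The idea of passing through a distant interval in the next proof is taken from \cite[Section 2]{S1}.

\begin{proposition}\label{prop:irr}
Let $B$ be a Borel set with $\lambda(B)>0$, and let $x\in\R$. Then $p^2(x,B)>0$. Under \emph{(C4$^*$)}, the set $B$ is visited infinitely often $\PP_x$-almost surely on the event $\{\liminf_n|X_n|<\infty\}$.
\end{proposition}

\begin{proof}
We may assume that $B$ is bounded. Given a bounded interval $K$, choose a compact interval $J\subseteq(k\vee l,\infty)$ of length $1$ at distance at least $y_0$ from $K\cup B$. Let $d$ be the diameter of $K\cup B\cup J$. By \eqref{eq:y0},
\[
p(z,B)\ge\frac{c(z)\lambda(B)}{2d^3}\quad(z\in J),\qquad p(z,J)\ge\frac{c(z)}{2d^3}\quad(z\in K,\ |z|>k).
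\]
Thus $\inf_{z\in J}p(z,B)>0$ by (C4), while $\inf_{|z|\le k}p(z,J)>0$ by (C5). Taking $K\ni x$ gives $p^2(x,B)>0$.

Under (C4$^*$) we also get $\inf_{z\in K}p(z,J)>0$. By L\'evy's lemma, almost surely, infinitely many visits to $K$ force infinitely many visits to $J$, and these force infinitely many visits to $B$. Apply this to $K=[-j,j]$, $j=1,2,\dots$
\end{proof}

Hence the chain is $\varphi$-irreducible for any probability measure $\varphi$ equivalent to $\lambda$. Such a $\varphi$ is a maximal irreducibility measure, since $p^n(x,\cdot)\ll\lambda$ for $n\ge1$.

The next proposition is a version of the classical Foster--Lyapunov criteria (compare \cite[Section 8.4]{MT}). We include the standard arguments.

\begin{proposition}\label{prop:FL}
Let $V:\R\to[0,\infty)$ be a Borel function, and suppose that for some $r>0$ we have $PV(x)<V(x)$ whenever $|x|>r$.
\begin{itemize}
\item[(i)] If $V(x)\to\infty$ as $|x|\to\infty$, then $\liminf_n|X_n|<\infty$ almost surely, from every starting point.
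\item[(ii)] If $V$ is a strictly decreasing function of $|x|$, then the chain is transient.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\tau:=\inf\{n\ge0:|X_n|\le r\}$. Then $\EE_xV(X_{n\wedge\tau})\le V(x)$ for all $n$, so Fatou's lemma gives $\PP_x(\tau=\infty,\ |X_n|\to\infty)=0$ for every $x$. A path with $|X_n|\to\infty$ avoids $[-r,r]$ from some time $m$ on. The Markov property at the times $m=0,1,\dots$ now yields $\PP_x(|X_n|\to\infty)=0$.

(ii) Put $W:=V\wedge V(r)$ and $h:=W-PW$. For $|x|>r$ we have $PW(x)\le PV(x)<V(x)=W(x)$. For $|x|\le r$ we have $PW(x)<V(r)=W(x)$, because $p(x,[-r,r]^c)>0$ by (C2). So $h>0$ everywhere, and the sets $B_j:=\{h\ge1/j\}$ cover $\R$. By telescoping,
\[
\sum_{n=0}^\infty p^n(x,B_j)\le j\sum_{n=0}^\infty P^nh(x)\le jW(x)\le jV(r).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}\label{sec3}

We first relate $R$ to the integral that will arise in the limit.

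\begin{lemma}\label{lem:R}
For $1<\alpha\le s\le2$,
\[
R^*(s):=-\int_0^\infty\ln|1-t^2|\,\frac{\mathrm{d}t}{t^{1+s}}\ge R(\alpha).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:Rint}
R(s)=-\int_0^1\ln(1-t^2)\frac{\mathrm{d}t}{t^{1+s}}-\int_1^\infty\ln(1+t)\frac{\mathrm{d}t}{t^{1+s}}.
\end{equation}
Indeed, the first term expands into the series in $R(s)$ (both are infinite for $s=2$). For the second, integrate by parts and use
\[
\int_1^\infty\frac{\mathrm{d}t}{t^s(1+t)}=\sum_{n=0}^\infty\Big(\frac1{2n+s}-\frac1{2n+s+1}\Big)=\frac12\Big(\Psi\Big(\frac{s+1}2\Big)-\Psi\Big(\frac s2\Big)\Big).
\]
Both terms of \eqref{eq:Rint} increase with $s$, so $R(s)\ge R(\alpha)$. Finally, $R^*(s)$ is obtained from \eqref{eq:Rint} by subtracting
\[
\int_1^\infty\frac{\ln(t-1)}{t^{1+s}}\dd t=\int_0^\infty\frac{\ln u}{(1+u)^{1+s}}\dd u=\int_0^1\frac{(1-u^{s-1})\ln u}{(1+u)^{1+s}}\dd u\le0,
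\]
where we substituted $1/u$ for $u$ on $(1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $V(x):=\ln(|x|\vee1)$. By Propositions \ref{prop:FL}(i) and \ref{prop:irr}, it is enough to show that $PV(x)<V(x)$ for large $|x|$.

\emph{Step 1: the drift.} For $|x|\ge e$ put
\[
g_x(t):=t-\ln\big(|1+t|\vee|x|^{-1}\big),
\]
so that $V(x)-V(x+xt)=g_x(t)-t$. The jump has a finite mean because $\alpha(x)>1$. Hence \eqref{eq:scale} gives
\begin{equation}\label{eq:drift1}
\frac{|x|^{\alpha(x)}}{c(x)}\big(V(x)-PV(x)\big)=I(x)-D(x),\qquad I(x):=\int_\R g_x(t)\,\rho_x(xt)\frac{\mathrm{d}t}{|t|^{1+\alpha(x)}},
\end{equation}
where $D(x)$ is the expression under the upper limit in \eqref{eq:rec}. Moreover,
\begin{equation}\label{eq:sign}
g_x(t)\ge0\quad\text{for }t\ge-1,\qquad g_x(t)\ge-2|t|\quad\text{for }t<-1.
\end{equation}
The first bound holds because $\ln(1+t)\le t$ and $\ln|x|^{-1}\le-1\le t$. The second holds because $|1+t|\vee|x|^{-1}\le|t|$ for $t<-1$.

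\emph{Step 2: the limit.} Choose $x_n$ with $|x_n|\to\infty$ such that $I(x_n)\to\liminf_{|x|\to\infty}I(x)$ and $\alpha(x_n)$ converges to some $s\in[\alpha,2]$. Fix $\alpha'\in(1,\alpha)$. By \eqref{eq:sign} and \eqref{eq:y0}, for large $n$ the integrand of $I(x_n)$ is bounded below by the integrable function $-4|t|^{-\alpha'}\mathbf 1_{\{t<-1\}}$. By (C3) it converges to $(t-\ln|1+t|)|t|^{-1-s}$ for $t\notin\{0,-1\}$. Apply Fatou's lemma, pair $t$ with $-t$, and use Lemma \ref{lem:R}:
\begin{equation}\label{eq:fatou}
\liminf_{|x|\to\infty}I(x)\ge\int_\R\big(t-\ln|1+t|\big)\frac{\mathrm{d}t}{|t|^{1+s}}=R^*(s)\ge R(\alpha).
\end{equation}
By \eqref{eq:rec}, $\limsup_{|x|\to\infty}D(x)<R(\alpha)$. So \eqref{eq:drift1} is positive for large $|x|$.
\end{proof}

\section{Proof of Theorem \ref{thm:tr}}\label{sec4}

Fix $\beta\in(0,1)$ and put $g(t):=1-|1+t|^{-\beta}$. This function is locally integrable and is $O(|t|)$ at the origin. It lies between $0$ and $1$ for $|t|\ge2$.

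\begin{lemma}\label{lem:T}
The function $T(\cdot,\beta)$ is continuous on $[0,1)$ and nonincreasing on $(0,1)$, and
\begin{equation}\label{eq:Tint}
T(s,\beta)=\int_\R g(t)\,\frac{s\dd t}{|t|^{1+s}},\qquad0<s<1.
\end{equation}
\end{lemma}

\begin{proof}
Write $(\beta)_n:=\beta(\beta+1)\cdots(\beta+n-1)$. By definition,
\[
{}_2F_1(-s,\beta,1-s;1)=1-\sum_{n=1}^\infty\frac{(\beta)_n}{n!}\,\frac s{n-s}.
\]
The terms are $O(n^{\beta-2})$, locally uniformly in $s\in[0,1)$, and continuity follows. The parts of the integral in \eqref{eq:Tint} over $(-1,0)$, $(0,\infty)$ and $(-\infty,-1)$ are, respectively,
\[
{}_2F_1(-s,\beta,1-s;1)-1,\qquad\beta\,\Beta(s+\beta,1-s),\qquad1-s\,\Beta(s+\beta,1-\beta).
\]
The first comes from the binomial series, the second from an integration by parts, which gives $\beta\int_0^\infty t^{-s}(1+t)^{-1-\beta}\dd t$, and the third from the substitution $t=-1/u$. Their sum is $T(s,\beta)$.

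Now let $G(t):=g(t)+g(-t)$. Substituting $u=t^{-s}$ on $(1,\infty)$, we get
\[
T(s,\beta)=\int_0^1G(t)\,s\,t^{-1-s}\dd t+\int_0^1G(u^{-1/s})\dd u.
\]
On $(0,1)$ we have $G\le0$ by convexity of $v\mapsto v^{-\beta}$, and $s\,t^{-1-s}$ increases with $s$. On $(1,\infty)$ the function $G$ is increasing, and $u^{-1/s}$ decreases with $s$. So both integrals are nonincreasing in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tr}]
Let $V(x):=(1+|x|)^{-\beta}$ and $a:=a_0\vee y_0$. By Proposition \ref{prop:FL}(ii), it is enough to show that $PV(x)<V(x)$ for large $|x|$.

\emph{Step 1: the drift.} Let $|x|>k\vee a$ and $\bar x:=x+\sgn(x)$, so that $|\bar x|=1+|x|$. Since $|\bar x+y|\le1+|x+y|$, we have
\[
1-\frac{V(x+y)}{V(x)}\ge g(y/\bar x).
\]
Integrate this against $f_x$, and substitute $y=\bar xt$ on $\{|y|>a\}$. The result is
\begin{equation}\label{eq:drift2}
\frac{\alpha(x)|x|^{\alpha(x)}}{c(x)}\Big(1-\frac{PV(x)}{V(x)}\Big)\ge A(x)+L(x),\qquad L(x):=\int_\R g(t)\,\theta_x(t)\frac{\alpha(x)\dd t}{|t|^{1+\alpha(x)}},
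\end{equation}
where $A(x)$ is the expression under the lower limit in \eqref{eq:tr}, and
\[
\theta_x(t):=|x/\bar x|^{\alpha(x)}\rho_x(\bar xt)\,\mathbf 1_{\{|\bar xt|>a\}}.
\]
By \eqref{eq:y0}, $0\le\theta_x\le2$. By (C3), $\theta_x\to1$ as $|x|\to\infty$, uniformly outside each neighbourhood of $t=0$.

\emph{Step 2: the limit.} Fix $\alpha'\in(\alpha,1)$ and take $|x|$ so large that $\alpha(x)\le\alpha'$. The weight $\alpha(x)|t|^{-1-\alpha(x)}$ is at most $2|t|^{-1-\alpha'}$ on $[-2,2]$, and its integral over $\{|t|>2\}$ is at most $2$. So \eqref{eq:Tint} gives
\[
\big|L(x)-T(\alpha(x),\beta)\big|\le2\int_{-2}^2|\theta_x(t)-1|\,\frac{|g(t)|}{|t|^{1+\alpha'}}\dd t+2\sup_{|t|>2}|\theta_x(t)-1|.
\]
The right-hand side tends to $0$, by dominated convergence for the first term. By Lemma \ref{lem:T}, $T(\alpha(x),\beta)\ge T(\alpha',\beta)$, and letting $\alpha'\downarrow\alpha$ we obtain $\liminf_{|x|\to\infty}L(x)\ge T(\alpha,\beta)$. By \eqref{eq:tr}, $\liminf_{|x|\to\infty}A(x)>-T(\alpha,\beta)$. So \eqref{eq:drift2} is positive for large $|x|$.
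\end{proof}

\section{Some remarks on the hypotheses}\label{sec5}

We first justify Remark \ref{rem:C4}. Under (C4) alone, the chain can be trapped next to the point $k$.

\begin{example}\label{ex}
Let $q(y):=\frac34(1+|y|)^{-5/2}$. Put $f_x:=q$ for $x\notin(1,2)$, and
\[
f_{1+u}:=u\,q+(1-u)\,\frac2u\,\mathbf 1_{(-u,-u/2)},\qquad0<u<1.
\]
Conditions (C1)--(C5) hold with $k=l=1$ and $\alpha(x)\equiv3/2$, where $c(1+u)=3u/4$ for $0<u<1$ and $c=3/4$ elsewhere. The mean jump vanishes for $|x|\ge2$, and \eqref{eq:Rint} gives $R(3/2)>2-\int_1^\infty t^{-3/2}\dd t=0$. So \eqref{eq:rec} holds.

From $1+u$ the chain moves into $(1,1+u/2)$ with probability at least $1-u$. Therefore, once in $I_j:=(1,1+1/j)$, $j\ge2$, it stays there forever with probability at least $\prod_{n\ge1}(1-2^{-n})>0$. On $K_j:=[-j,j]\setminus I_j$ we have $f_x\ge q/j$, whence $\inf_{x\in K_j}p(x,I_j)>0$. Thus each visit to $K_j$ is the last one with probability at least some $\varepsilon_j>0$, and $\sum_np^n(x,K_j)\le1/\varepsilon_j$ for all $x$. The sets $K_j$ cover $\R$, so the chain is transient and is not recurrent in the sense of Definition \ref{def}.
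\end{example}

The proof in Section \ref{sec3} also gives a larger constant at no extra cost. Expanding the logarithm on $(0,1)$ and on $(1,\infty)$, and using the partial fraction series of the cotangent, we find
\[
R^*(s)=\sum_{i=1}^\infty\frac4{4i^2-s^2}-\frac2{s^2}=-\frac\pi s\cot\frac{\pi s}2,\qquad1<s<2.
\]
The middle expression increases with $s$, so the lower bound in \eqref{eq:fatou} can be taken to be $R^*(\alpha)$. Hence Theorem \ref{thm:rec} holds with $R^*(\alpha)$ in place of $R(\alpha)$. This is the constant obtained in \cite{S3}, and for constant $\alpha$ and $c$ it agrees with the critical drift found in \cite{GMPW}.

\end{document}
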